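\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist,cite}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Ee}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Lip}{\operatorname{Lip}}
\numberwithin{equation}{section}

\title{Gumbel Laws for the Extremes of the Airy$_\beta$ Line Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\beta>0$, we prove that the maximum and the minimum over $[0,T]$ of the top curve of the Airy$_\beta$ line ensemble have independent Gumbel fluctuations, on the scales $(\log T)^{-1/3}$ and $(\log T)^{-2/3}$. Near a high value, the curve behaves like a Brownian motion with drift. Near a low value, infinitely many curves take part, and the top curve converges to the extreme particle of a Dyson Brownian motion released from the hard-edge point process. The fixed-time part of this statement answers a question of Liu and Zhang for an empty gap at the soft edge. Distant extremes are separated by a mixing inequality whose error is proportional, up to logarithms, to the probability of the conditioning event. No determinantal structure is used.
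\end{abstract}

\section{Introduction}

\subsection{The extremes over a long interval}
The Airy$_\beta$ line ensemble $\A^\beta_1\ge\A^\beta_2\ge\cdots$ is the edge scaling limit of stationary Dyson Brownian motion at inverse temperature $\beta$. It was constructed by Landon~\cite{Lan} for $\beta\ge1$, and by Gorin, Xu and Zhang~\cite{GXZ} and Huang and Zhang~\cite{HZ} for all $\beta>0$. The last two papers show that it also governs the edges of corners processes and of Laguerre and Jacobi dynamics. We use the normalization of~\cite{HZ} and write $\A:=\A^\beta_1$ for the top curve. This process is stationary and continuous, and $\A(0)$ has the Tracy--Widom distribution function $F_\beta$. For $\beta=2$, the process $t\mapsto\A(2t)$ is the Airy$_2$ process of Pr\"ahofer and Spohn~\cite{PS}. For $\beta=1$, it describes the largest eigenvalue of a real symmetric Ornstein--Uhlenbeck matrix. Our subject is the pair
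\[
 \mathcal M^+_T:=\max_{0\le t\le T}\A(t),\qquad
 \mathcal M^-_T:=-\min_{0\le t\le T}\A(t).
\]

For $\beta=2$, Pu~\cite{Pu} found the order of $\mathcal M^+_T$, and Basu and Bhattacharjee~\cite{BB} determined the almost-sure first-order growth of both extremes through last-passage percolation. Chen and Pu~\cite{CP} used Fredholm determinants to prove a Gumbel law for the maximum of the Airy$_1$ process of flat growth. That process should not be confused with our case $\beta=1$; see~\cite{BFP}. For general $\beta$, neither a last-passage model nor a Fredholm formula is available, and we know of no earlier result that gives even the first order of $\mathcal M_T^\pm$.

We determine the joint limit law for every $\beta$. For $M>0$, put
\[
 p_\pm(M):=\Pp\{\pm\A(0)>M\},\qquad
 \theta_+(M):=\beta\sqrt M,\qquad \theta_-(M):=\frac{\beta M^2}8,
\]
and define the rates
\begin{equation}\label{eq:rates}
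 r_+(M):=\beta M\bigl(1-F_\beta(M)\bigr),\qquad
 r_-(M):=H_\beta\,\frac{\beta^2M^4}{64}\,F_\beta(-M).
\end{equation}
The constant $H_\beta\in(0,\infty)$ is given by~\eqref{eq:H} below.

\begin{theorem}\label{thm:main}
 Fix $\beta>0$. For large $T$, let $a_T^\pm$ be the largest solution of $Tr_\pm(a)=1$. Then, for all $x,y\in\R$,
 \[
  \lim_{T\to\infty}\Pp\Bigl\{\theta_+(a_T^+)(\mathcal M_T^+-a_T^+)\le x,\
  \theta_-(a_T^-)(\mathcal M_T^--a_T^-)\le y\Bigr\}
  =\exp\{-e^{-x}-e^{-y}\}.
 \]
\end{theorem}

The proof also extends the Airy$_2$ laws of~\cite{BB} to all temperatures.

\begin{corollary}\label{cor:as}
 For every $\beta>0$, almost surely,
 \[
  \lim_{T\to\infty}\frac{\mathcal M_T^+}{(\log T)^{2/3}}=\Bigl(\frac3{2\beta}\Bigr)^{2/3},\qquad
  \lim_{T\to\infty}\frac{\mathcal M_T^-}{(\log T)^{1/3}}=\Bigl(\frac{24}\beta\Bigr)^{1/3}.
 \]
\end{corollary}

\paragraph{The centering.}
The only asymptotic information on $F_\beta$ that these proofs require is the theorem of Ram\'irez, Rider and Vir\'ag~\cite[Theorem 1.3]{RRV}:
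\begin{equation}\label{eq:RRV}
 \log p_+(M)\sim-\frac{2\beta}3M^{3/2},\qquad \log p_-(M)\sim-\frac\beta{24}M^3.
\end{equation}
Sharper tails make $a_T^\pm$ explicit. Duan~\cite[Theorem 1.1]{Duan} recently proved that
\begin{equation}\label{eq:sharp}
 p_+(M)\sim c_+M^{-3\beta/4}e^{-2\beta M^{3/2}/3},\qquad
 p_-(M)\sim c_-M^{\nu}e^{-\beta M^3/24+\beta dM^{3/2}/8},
\end{equation}
where $c_-$ is an explicit positive constant and
\[
 c_+=\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}},\qquad
 \nu=\frac{\beta/2+2/\beta-3}8,\qquad d=\frac{4\sqrt2}3\Bigl(1-\frac2\beta\Bigr).
\]
The left tail was also obtained by Liu and Zhang~\cite[Theorem 1.1]{LZ}; for $\beta=1,2,4$, see~\cite{BBD}. With $u=(3\log T/(2\beta))^{2/3}$ and $v=(24\log T/\beta)^{1/3}$, it follows that
\begin{align}
 a_T^+&=u+\frac{(1-\frac{3\beta}4)\log u+\log(\beta c_+)+o(1)}{\beta\sqrt u},\label{eq:aplus}\\
 a_T^-&=v+\frac d{\sqrt v}+\frac8{\beta v^2}
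 \Bigl((4+\nu)\log v+\log\frac{\beta^2H_\beta c_-}{64}+\frac{\beta d^2}{16}+o(1)\Bigr).\label{eq:aminus}
\end{align}
The term $d/\sqrt v$ is much larger than the fluctuations, and it vanishes only at $\beta=2$.

\subsection{The process seen from an extreme value}
In the theory of Pickands~\cite{Pic} and its non-Gaussian version by Albin~\cite{Alb}, the rate of exceedances is read off from the local behavior of the process near an extreme value. Here the two sides behave differently. A high value is reached by one curve that leaves the others behind. The corresponding local process is
\[
 Z^+(t):=\mathbf e+\sqrt{2/\beta}\,B(t)-t/\beta,
\]
where $\mathbf e$ is a standard exponential variable independent of the Brownian motion $B$.

A low value forces many curves to accumulate just below the level. Let $\xi_1<\xi_2<\cdots$ be the hard-edge process of Ram\'irez and Rider~\cite{RR}, normalized as the limit in law, as $n\to\infty$, of the Laguerre ensemble with density proportional to
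\begin{equation}\label{eq:Laguerre}
 \prod_{1\le i<j\le n}(\xi_j-\xi_i)^\beta\prod_{i=1}^ne^{-\xi_i/n},\qquad 0<\xi_1<\cdots<\xi_n.
\end{equation}
Take independent Brownian motions $B_1,B_2,\ldots$, independent of $\xi$. Let $Z_1^K\le\cdots\le Z_K^K$ solve the \emph{free system}
\begin{equation}\label{eq:free}
 dZ_i^K=\sqrt{2/\beta}\,dB_i+\sum_{j\le K,\,j\ne i}\frac{dt}{Z_i^K-Z_j^K},\qquad 1\le i\le K,
\end{equation}
with $Z_i^K(0)=\xi_i$. An additional particle pushes the others to the left, so $Z_1^K(t)$ is nonincreasing in $K$ by Lemma~\ref{lem:compare}. Set $Z^-(t):=\lim_{K\to\infty}Z_1^K(t)$.

\begin{proposition}\label{prop:local}
 Let $M\to\infty$ and write $\theta_\pm=\theta_\pm(M)$.
 \begin{enumerate}[(i)]
 \item Given $\A(0)<-M$, the sequence $\bigl(\theta_-(-M-\A_j^\beta(0))\bigr)_{j\ge1}$ converges in finite-dimensional distributions to $(\xi_j)_{j\ge1}$.
 \item Given $\pm\A(0)>M$, the process $\theta_\pm\bigl(\pm\A(t/\theta_\pm^2)-M\bigr)$, $t\ge0$, converges in finite-dimensional distributions to $Z^\pm$. Each $Z^-(t)$ is almost surely finite.
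 \end{enumerate}
\end{proposition}

These limits determine the probability of an exceedance during an interval. Write
\[
 \pi_T^\pm(M):=\Pp\{\mathcal M_T^\pm>M\}.
\]

\begin{proposition}\label{prop:interval}
 The limit
 \begin{equation}\label{eq:H}
  H_\beta:=\lim_{a\downarrow0}\frac1a\,\Pp\{Z^-(al)\le0\text{ for all integers }l\ge1\}
 \end{equation}
 exists in $(0,\infty)$. For each fixed $k\ge1$, as $M\to\infty$,
 \[
  \pi_T^\pm(M)\sim Tr_\pm(M)\qquad\text{uniformly for }1\le T\le M^k.
 \]
\end{proposition}

\subsection{Nearby and distant exceedances}
Proposition~\ref{prop:local} concerns times of order $\theta_\pm^{-2}$. To reach intervals of polynomial length, we must exclude later returns to the level.

\begin{proposition}\label{prop:pair}
 There are $C,c>0$ such that, for all large $M$ and all $t\ge0$,
 \[
  \Pp\{\pm\A(0)>M,\ \pm\A(t/\theta_\pm^2)>M\}\le Cp_\pm(M)\exp\{-c(t\wedge M)^{1/4}\}.
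 \]
\end{proposition}

The intervals in Theorem~\ref{thm:main} are exponentially long in the level, so a mixing estimate is needed as well. Already for $\beta=2$, correlations decay only polynomially~\cite{PS}. Across a gap of polynomial length, an ordinary mixing coefficient therefore far exceeds $p_\pm(M)$. The next bound has an error relative to the rare event.

\begin{proposition}\label{prop:memory}
 Let $F$ be an event of positive probability determined by $\{\A(s):s\le0\}$. Let $0<t<t'$, and let $\Phi$ be a bounded functional of $\{\A(s):t\le s\le t'\}$ that is Lipschitz for the supremum norm. Then
 \[
  \bigl|\Ee[\Phi\mid F]-\Ee\Phi\bigr|\le\frac{C\Lip(\Phi)}t\Bigl(1+\log\frac1{\Pp(F)}\Bigr)^2,
 \]
 where $C$ depends only on $\beta$.
\end{proposition}

To prove Theorem~\ref{thm:main}, we cut $[0,T]$ into blocks of length about $(\log T)^4$. Proposition~\ref{prop:interval} handles one block and, by inclusion--exclusion, two touching blocks. Since Proposition~\ref{prop:memory} is uniform in $t'$, it handles all later blocks at once.

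\subsection{Contribution and remaining questions}
Apart from Theorem~\ref{thm:main} and Corollary~\ref{cor:as}, the new results are these.
\begin{enumerate}[(i)]
 \item The hard-edge limit in Proposition~\ref{prop:local}(i). Liu and Zhang~\cite[Corollary 1.3]{LZ} proved convergence of the first point, and they list convergence of the whole boundary process as open for general $\beta$~\cite[Section 1.2]{LZ}. We settle the case of an empty gap at the soft edge.
 \item The dynamical limits in Proposition~\ref{prop:local}(ii), and the sharp rates in Proposition~\ref{prop:interval}.
 \item The two dependence estimates, Propositions~\ref{prop:pair} and~\ref{prop:memory}. They include $\beta<1$, where particles collide.
\end{enumerate}

Several techniques come from earlier work. The passage from a local limit to an interval probability follows~\cite{Pic,Alb}, and the treatment of touching blocks is that of Chen and Pu~\cite{CP}. Our changes of variables are of Johansson's type~\cite{Joh}, and Lemma~\ref{lem:locallaw} is a Gaussian case of the local law of Bourgade, Mody and Pain~\cite{BMP}. Gibbs equations for an infinite log-gas appear in~\cite{DHLM}, and monotone approximations of infinite Dyson systems in~\cite{Tsai}. Proposition~\ref{prop:memory} combines the coupling of two Dyson motions through a common noise~\cite{BEYY,Lan}, a Nash estimate of the kind used at the edge in~\cite{BEY}, and the entropy drift of F\"ollmer~\cite{Fol}, used for transport inequalities in~\cite{DGW}.

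We do not evaluate $H_\beta$ in closed form, even for $\beta=2$. We also leave open the bulk and hard-edge cases of the question in~\cite{LZ}, and gaps that contain particles.

Section~\ref{sec:finite} sets up the finite particle system. Sections~\ref{sec:high} and~\ref{sec:low} prove Propositions~\ref{prop:local} and~\ref{prop:pair} for high and low values, respectively. Sections~\ref{sec:interval} and~\ref{sec:memory} prove Propositions~\ref{prop:interval} and~\ref{prop:memory}, and Section~\ref{sec:proof} proves the main theorem. The appendix contains the equilibrium estimates.

\section{The finite particle system}\label{sec:finite}

Constants $C,c>0$ may change between lines. They depend on $\beta$ and on parameters declared fixed, but never on $M$ or on the number $n$ of particles.

\subsection{Dynamics and comparison}
Put $\kappa:=1/(2n^{1/3})$ and $V(x):=n^{1/3}x+\kappa x^2/2$. Dyson Brownian motion in edge coordinates is
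\begin{equation}\label{eq:DBM}
 dX_i=\sqrt{2/\beta}\,dB_i+\sum_{j\ne i}\frac{dt}{X_i-X_j}-V'(X_i)\,dt,\qquad X_1\ge\cdots\ge X_n.
\end{equation}
Let $\mu$ be the probability measure with density
\[
 \omega(x)\propto\prod_{i<j}(x_i-x_j)_+^\beta\prod_ie^{-\beta V(x_i)}.
\]
We use the following facts, valid for all $\beta>0$.
\begin{enumerate}[(a)]
 \item Equations~\eqref{eq:free} and~\eqref{eq:DBM} have unique strong ordered solutions from every ordered initial point, and each interaction term is locally integrable in time~\cite{CL}. The measure $\mu$ is reversible for~\eqref{eq:DBM}; see~\cite{BF,RV}. From now on, $X$ is the stationary solution.
 \item For each $k$, the curves $(X_1,\ldots,X_k)$ converge in law to $(\A^\beta_1,\ldots,\A^\beta_k)$, locally uniformly, as $n\to\infty$~\cite[Theorem 1.2]{HZ}.
 \item The density $\omega$ is log-concave, and so are its linear images, by Pr\'ekopa's theorem~\cite{Pre}. It also satisfies $\omega(x\vee y)\omega(x\wedge y)\ge\omega(x)\omega(y)$. Hence nondecreasing functions are positively correlated under $\mu$ (the FKG inequality~\cite{KR}).
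 \item The free system started from the origin has, at time $t$, the law of the spectrum of a real symmetric matrix with independent $N(0,2t/\beta)$ diagonal entries~\cite{DE}.
\end{enumerate}

\begin{lemma}\label{lem:compare}
 Let $Y$ solve~\eqref{eq:DBM}, and let $\widetilde Y$ be an ordered solution with the same noise and additional locally integrable drifts $g_i$. Then $\delta:=\widetilde Y-Y$ satisfies
 \begin{equation}\label{eq:difference}
  \delta_i'=\sum_{j\ne i}c_{ij}(\delta_j-\delta_i)-\kappa\delta_i+g_i,\qquad
  c_{ij}:=\frac1{(\widetilde Y_i-\widetilde Y_j)(Y_i-Y_j)}>0,
 \end{equation}
 at almost every time, and
 \[
  \max_i(\pm\delta_i(t))_+\le\max_i(\pm\delta_i(0))_++\int_0^t\max_i(\pm g_i(s))_+\,ds.
 \]
 The same holds for the free system, with $\kappa=0$.
\end{lemma}
\begin{proof}
 Subtraction shows that $\delta$ is absolutely continuous and gives~\eqref{eq:difference}. At almost every time, the derivative of $\max_i\delta_i$ equals that of a maximizing coordinate. When the maximum is positive, the first two terms of~\eqref{eq:difference} are nonpositive at that coordinate. The argument for $-\delta$ is identical.
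\end{proof}

\subsection{The top particle}
Let $f_n$ be the density of $x_1$ under $\mu$, and let $\lambda_n$ be the right derivative of the concave function $\log f_n$.

\begin{lemma}\label{lem:onepoint}
 We have $\mu\{|x_1|>r\}\le Ce^{-cr}$ for all $n$ and $r>0$. There is a nondecreasing function $n_0(M)\ge M^3$ such that, as $M\to\infty$, uniformly for $n\ge n_0(M)$ and $|v-M|\le2$,
 \begin{equation}\label{eq:slopes}
  \mu\{\pm x_1>v\}\sim p_\pm(v),\qquad
  \frac{f_n(\pm v)}{\mu\{\pm x_1>v\}}\sim\theta_\pm(M),\qquad
  \mp\lambda_n(\pm v)\sim\theta_\pm(M).
 \end{equation}
 In particular, locally uniformly in $z\in\R$,
 \begin{equation}\label{eq:ratio}
  p_\pm\bigl(M+z/\theta_\pm(M)\bigr)\sim e^{-z}p_\pm(M).
 \end{equation}
\end{lemma}
\begin{proof}
 The functions $\phi_n(v):=-\log\mu\{\pm x_1>v\}$ are convex by (c). By (b), they converge to $\phi:=-\log p_\pm$, which is therefore convex and continuous, and the convergence is locally uniform. Since $\phi(v)\to\infty$ as $v\to\infty$, convexity gives the uniform exponential bound.

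 Convexity and~\eqref{eq:RRV} imply $\phi(v+1)-\phi(v)\sim\theta_\pm(v)$. The derivative of a convex function lies between the neighboring chord slopes. Hence we can choose $n_0$ so that $\phi_n(v)-\phi(v)\to0$ and $\phi_n'(v)\sim\theta_\pm(M)$ for $|v-M|\le4$. These are the first two relations. Since $f_n(\pm v)=\phi_n'(v)e^{-\phi_n(v)}$, the unit chord slopes of $-\log f_n(\pm v)$ are also asymptotic to $\theta_\pm(M)$, and the third relation follows. Integrating $\phi_n'$ gives~\eqref{eq:ratio}.
\end{proof}

For $i\le K\le n$, let
\[
 b_i^K(x):=\sum_{j>K}\frac1{x_i-x_j}-V'(x_i)
\]
be the force on the $i$th particle from outside the top $K$. Note that $b_1^K\le\cdots\le b_K^K$. Since $\beta>0$, we have $\omega\in W^{1,1}(\R^n)$, and $(\partial_1+\cdots+\partial_K)\omega=\beta\omega\sum_{i\le K}b_i^K$. Integration by parts against functions of $x_1$ yields
\begin{equation}\label{eq:force}
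 \beta\sum_{i\le K}\Ee_\mu[b_i^K\mid x_1=v]=\lambda_n(v)\qquad\text{for almost every }v.
\end{equation}

In Sections~\ref{sec:high} and~\ref{sec:low}, we fix a sign, take $n\ge n_0(M)$, and write
\[
 \theta:=\theta_\pm(M),\qquad \Qq:=\Pp(\,\cdot\mid\pm X_1(0)>M),\qquad Z(t):=\theta\bigl(\pm X_1(t/\theta^2)-M\bigr).
\]
Functions of $x$ are evaluated at $X(0)$ unless a time is indicated. All estimates as $M\to\infty$ will be uniform in $n\ge n_0(M)$. They pass to $\A$ by (b), on letting $n\to\infty$ at fixed $M$. Lemma~\ref{lem:onepoint} and convexity show that $Z(0)$ is asymptotically standard exponential under $\Qq$, and that for large $M$
\begin{equation}\label{eq:overshoot}
 \Qq\{Z(0)>z\}\le e^{-z/2},\qquad z\ge0.
\end{equation}
By reversibility and the spectral theorem, $\Qq\{Z(t)>0\}$ is nonincreasing in $t$. It is therefore enough to prove Proposition~\ref{prop:pair} for $C\le t\le M$.

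\subsection{Increments and equilibrium estimates}
The next lemma rests on the martingale decomposition of Lyons and Zheng~\cite{LyZ}.

\begin{lemma}\label{lem:increments}
 If $\varphi\in C^2(\R)$ has bounded first and second derivatives, then for $k\ge1$, $t>0$ and $j\le n$,
 \begin{equation}\label{eq:LZ}
  \Bigl\|\sup_{s\le t}|\varphi(X_j(s))-\varphi(X_j(0))|\Bigr\|_{2k}\le C\sqrt{kt}\,\|\varphi'(X_j(0))\|_{2k}.
 \end{equation}
 Consequently,
 \begin{equation}\label{eq:modulus}
  \Pp\Bigl\{\sup_{s\le t}|X_j(s)-X_j(0)|>r\Bigr\}\le Ce^{-cr^2/t},
 \end{equation}
 and, for each fixed $t$,
 \begin{equation}\label{eq:localize}
  \lim_{\rho\to\infty}\limsup_{M\to\infty}\Qq\Bigl\{\sup_{s\le t}|Z(s)|>\rho\Bigr\}=0.
 \end{equation}
\end{lemma}
\begin{proof}
 Let $N$ be the martingale in It\^o's formula for $\varphi(X_j)$. Let $\widehat N$ be the same functional of the reversed path $X(t-\cdot)$, which has the same law. The drift integrals cancel in
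 \[
  2\bigl(\varphi(X_j(s))-\varphi(X_j(0))\bigr)=N_s-\widehat N_t+\widehat N_{t-s}.
 \]
 Since $\langle N\rangle_t=(2/\beta)\int_0^t\varphi'(X_j)^2ds$, the Burkholder--Davis--Gundy inequality and stationarity give~\eqref{eq:LZ}. Taking $\varphi(x)=x$ and $k=cr^2/t$ gives~\eqref{eq:modulus}.

 Next take $\varphi(x)=\chi(\theta(\pm x-M))$, where $0\le\chi'\le1$, $\chi'=1$ on $[-\rho,\infty)$, and $\chi'=0$ on $(-\infty,-\rho-1]$. Apply~\eqref{eq:LZ} up to time $t/\theta^2$. Together with~\eqref{eq:overshoot} and Lemma~\ref{lem:onepoint}, Markov's inequality bounds the limsup in~\eqref{eq:localize} by
 \[
  e^{-\rho/4}+(Ckt/\rho^2)^ke^{\rho+1}.
 \]
 The choice $k=c\rho^2/t$ proves~\eqref{eq:localize}.
\end{proof}

Finally, define
\begin{equation}\label{eq:m}
 m(w):=\sum_{j=1}^n\frac1{w-x_j}-V'(w),\qquad P(w):=V'(w)^2-2n\kappa=w+\kappa^2w^2.
\end{equation}
If $\Im w>0$, then $\Im V'(w)>0$, so $P(w)\notin[0,\infty)$. Let $R(w)$ be its square root with positive imaginary part. The following two lemmas are proved in Appendix~\ref{sec:appendix}.

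\begin{lemma}\label{lem:locallaw}
 For all $n$ and all $w$ with $\eta:=\Im w>0$,
 \[
  \Ee_\mu\exp\Bigl\{c\,\frac{\eta^2(\Im R(w))^2}{|R(w)|^2}\,|m(w)+R(w)|^2\Bigr\}\le C.
 \]
\end{lemma}

By Jensen's inequality, the bound remains true when $|m(w)+R(w)|$ is replaced by its average along $X$ over any time interval.

\begin{lemma}\label{lem:spacing}
 Let $D(x):=1\vee\max_{i<j}(x_i-x_j)/(j-i)^{2/3}$. Then $\mu\{D>r\}\le Ce^{-cr}$ for all $n$ and $r>0$.
\end{lemma}

\section{High values and the Brownian limit}\label{sec:high}

Here $\theta=\beta\sqrt M$ and $b:=b_1^1$. Under $\Qq$, for a Brownian motion $B$ independent of $X(0)$,
\begin{equation}\label{eq:Zplus}
 Z(t)=Z(0)+\sqrt{2/\beta}\,B(t)+\theta^{-1}\int_0^tb(X(s/\theta^2))\,ds.
\end{equation}
Put $\eta:=M^{3/4}$ and $w:=u+\ii\eta$, where $M/2\le u\le2M$. Since $n\ge M^3$, we have $R(w)\sim\sqrt u$ and $\Im R(w)\sim\eta/(2\sqrt u)$. Lemma~\ref{lem:locallaw} shows that $\Delta:=|m(w)+R(w)|$ and its time averages satisfy
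\begin{equation}\label{eq:Delta}
 \Ee e^{cM\Delta^2}\le C.
\end{equation}
In particular, they exceed $M^{1/3}$ with probability at most $Ce^{-cM^{5/3}}$, which is negligible compared with $p_+(M)$.

\begin{proof}[Proof of Proposition~\ref{prop:local}(ii) for high values]
 Fix $\rho>0$ and let $G:=\{\theta|x_1-M|\le\rho\}$, so that $\mu(G)\asymp p_+(M)$. By~\eqref{eq:force} and~\eqref{eq:slopes},
 \[
  \Ee_\mu[b+\sqrt M\mid G]=o(\sqrt M).
 \]
 Take $u=M+1$. On $G$ we have $x_1\le u$, and hence
 \[
  b\ge\sum_{j\ge2}\Re\frac1{w-x_j}-V'(u)\ge\Re m(w)-\frac1\eta\ge-(1+o(1))\sqrt M-\Delta.
 \]
 By~\eqref{eq:Delta}, $\Ee_\mu[\Delta\mid G]\le M^{1/3}+o(1)$. Thus the negative part of $b+\sqrt M$ also has conditional mean $o(\sqrt M)$, and so does its absolute value. Stationarity now gives
 \[
  \Ee_\Qq\int_0^t\Bigl|\frac{b(X(s/\theta^2))}\theta+\frac1\beta\Bigr|\mathbf 1_{\{|Z(s)|\le\rho\}}\,ds
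  \le\frac{t\,\Ee_\mu[|b+\sqrt M|;G]}{\theta\,\mu\{x_1>M\}}\longrightarrow0.
 \]
 Combine this with~\eqref{eq:Zplus} and~\eqref{eq:localize}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair} for high values]
 Given $x_1=v$, the other particles form the $(n-1)$-particle ensemble in the potential $V$, reweighted by the nonincreasing function $\prod_{j\ge2}(v-x_j)_+^\beta$. The top particle of the unweighted ensemble is log-concave and converges in law to $F_\beta$, so it has a uniform exponential tail as in Lemma~\ref{lem:onepoint}. The FKG inequality yields $\Qq\{x_2>M/4\}\le Ce^{-cM}$.

 Let $t\le M$, so that $t/\theta^2\le\beta^{-2}$, and take $u=3M/4$. By~\eqref{eq:modulus} and~\eqref{eq:Delta}, outside an event of $\Qq$-probability $Ce^{-cM}$ we have $X_1\ge u$ and $X_2\le M/2$ throughout $[0,t/\theta^2]$, and the average of $\Delta$ over this interval is at most $M^{1/3}$. For $q\ge M/4$,
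 \[
  \frac1q\le\frac q{q^2+\eta^2}+\frac{4\eta}M\,\frac\eta{q^2+\eta^2}.
 \]
 Using this with $q=u-X_j$, $j\ge2$, we find
 \[
  b\le\Re m(w)+\frac1\eta+\frac{4\eta}M|\Im m(w)|\le-\Bigl(\frac{\sqrt3}2-o(1)\Bigr)\sqrt M+2\Delta.
 \]
 Therefore $Z(t)\le Z(0)+\sqrt{2/\beta}\,B(t)-t/(2\beta)$. By~\eqref{eq:overshoot}, $\Qq\{Z(t)>0\}\le Ce^{-ct}$.
\end{proof}

\section{Low values and the hard-edge limit}\label{sec:low}

In this section, $\theta=\beta M^2/8$. Put $W:=|m(\ii M)|$. We have $|R(\ii M)|\le2\sqrt M$ and $\Re P(\ii M)\le0$, so $\Im R(\ii M)\ge|R(\ii M)|/\sqrt2$. The conditioning has probability at least $e^{-CM^3}$, so Lemma~\ref{lem:locallaw} gives
\begin{equation}\label{eq:W}
 \Qq\{W>M\}\le Ce^{-cM^4},\qquad \Ee_\Qq W\le2M.
\end{equation}
The first bound also holds for time averages of $W$. A termwise comparison shows that
\begin{equation}\label{eq:lowerforce}
 m(0)\ge\Re m(\ii M)\ge-W,\qquad b_1^K\ge m(0)-K\ge-W-K\qquad\text{if }x_1\le-1.
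\end{equation}
Since $M=o(\theta)$, the negative parts of the forces are negligible on the scale $\theta$.

\subsection{A local law at the compressed edge}
Define
\[
 y_j:=\theta(x_1-x_j),\qquad
 S(z):=\theta^{-1}m(x_1+z/\theta)=\sum_j\frac1{z+y_j}-\theta^{-1}V'(x_1+z/\theta).
\]

\begin{lemma}\label{lem:hardlaw}
 Fix $\varepsilon_0\in(0,1)$. For all large $M$ and each $z\in[1,M]$, with $\Qq$-probability at least $1-Ce^{-cz}$,
 \begin{equation}\label{eq:hardlaw}
  \bigl|\sqrt z\,S(z)-\sqrt{2/\beta}\bigr|\le\varepsilon_0,\qquad \sum_j(z+y_j)^{-2}\le Cz^{-3/2}.
 \end{equation}
 The same holds in the Laguerre ensemble~\eqref{eq:Laguerre} for large $n$ and $z\in[1,n]$, with $x=-\xi$, $\theta=1$ and $V'=-1/(\beta n)$.
\end{lemma}
\begin{proof}
 \textbf{Step 1}. Put $w:=x_1+z/\theta$ and $\sigma:=\kappa+\sum_j(w-x_j)^{-2}$. Let $G:=\{W\le M,\ x_1\ge-M-1\}$. By~\eqref{eq:overshoot} and~\eqref{eq:W}, $\Qq(G^c)\le Ce^{-cM^2}$. Both $|w|$ and $w-x_j$ are at least $z/\theta$, so
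 \[
  m(w)-m(0)=\kappa|w|+\sum_j\frac{|w|}{(w-x_j)(|w|+w-x_j)}\ge\frac{z\sigma}{2\theta}.
 \]
 By~\eqref{eq:lowerforce}, it follows that on $G$
 \begin{equation}\label{eq:sigma}
  0\le z\sum_j(z+y_j)^{-2}\le\frac{z\sigma}{\theta^2}\le2S(z)+\frac CM.
 \end{equation}

 \medskip\noindent\textbf{Step 2}. Fix $\varepsilon\in(0,1/2)$ and condition on $x_1=v\in[-M-1,-M]$. Let
 \[
  \zeta:=\pm\varepsilon z^2/\theta^2,\qquad\tau(u):=u+\frac\zeta{w-u}.
 \]
 The map $\tau$ is increasing from $(-\infty,v]$ onto $(-\infty,v\pm\varepsilon z/\theta]$. Let $e^\Lambda:=\omega(\tau x)\prod_i\tau'(x_i)/\omega(x)$, where $\tau$ acts on each coordinate. We change variables in $x_2,\ldots,x_n$, and then use the concavity of $\log f_n$ and~\eqref{eq:slopes}. For large $M$, this gives
 \[
  \Ee_\mu[e^\Lambda\mid x_1=v]=\tau'(v)\frac{f_n(v\pm\varepsilon z/\theta)}{f_n(v)}
  \le2e^{\pm\varepsilon z\lambda_n(v)/\theta}\le2e^{\pm\varepsilon z+\varepsilon^2z}.
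 \]
 Put $\Xi:=\beta zS(z)^2/2$. We have $z|P(w)|/\theta^2=O(M^{-2})$, and~\eqref{eq:sigma} gives $\zeta^2\sigma^2\le C\varepsilon^2z(\Xi+1)$ on $G$. Hence Lemma~\ref{lem:transport} yields
 \[
  \Lambda\ge\pm\varepsilon z\,\Xi-C\varepsilon^2z(\Xi+1)-C\qquad\text{on }G,
 \]
 with $C$ independent of $\varepsilon$. Consequently,
 \[
  \Ee_\Qq\bigl[\exp\{\pm\varepsilon z(\Xi-1)-C\varepsilon^2z(\Xi+1)\};G\bigr]\le C.
 \]
 By Markov's inequality, $|\Xi-1|\le(C+1)\varepsilon(\Xi+1)$ outside an event of probability $Ce^{-\varepsilon^2z}+\Qq(G^c)$. Moreover, $\sqrt z\,S(z)\ge-o(1)$ by~\eqref{eq:sigma}. For $\varepsilon$ small, this proves the first inequality in~\eqref{eq:hardlaw}. The second then follows from~\eqref{eq:sigma}.

 \medskip\noindent\textbf{Step 3}. In the Laguerre case, $\kappa=0$ and $P=(V')^2=(\beta n)^{-2}$. The bound $z\sigma\le S(z)$ always holds and replaces~\eqref{eq:sigma}. By translation, the integral of the unnormalized density over $x_n<\cdots<x_2<x_1=v$ is proportional to $e^v$, for every real $v$. Step~2 thus applies with $\lambda_n=1$ and no exceptional set $G^c$.
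\end{proof}

\subsection{The limit at a fixed time}
\begin{proof}[Proof of Proposition~\ref{prop:local}(i)]
 The rescaled points are $Z(0)+y_j$, and the Laguerre points are $\xi_1+y_j$. Write $\mathbf e$ for $Z(0)$ or $\xi_1$. In both models, $\mathbf e$ is asymptotically standard exponential. We show that all subsequential limits of $(\mathbf e,y)$, in either model, have the same law.

 \medskip\noindent\textbf{Step 1}. Let $a_j:=1/(1+y_j)$, with $a_j=0$ for $j>n$. On the event~\eqref{eq:hardlaw}, at most $C\sqrt z$ of the $a_j$ exceed $1/z$, and $\sum_{j>C\sqrt z}a_j^2\le Cz^{-3/2}$. Hence $a$ is tight in $\ell^2$. The identity
 \begin{equation}\label{eq:Sdiff}
  S(z)-S(z')=(z'-z)\Bigl(\frac\kappa{\theta^2}+\sum_j\frac1{(z+y_j)(z'+y_j)}\Bigr)
 \end{equation}
 then shows that $S(1)$ is tight. Pass to a subsequence and, by Skorokhod's theorem, assume that $(\mathbf e,a,S(1))$ converges almost surely in $\R\times\ell^2\times\R$. Mark the limits by the symbol $\infty$. By~\eqref{eq:Sdiff}, $S(z)$ converges to
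 \[
  S^\infty(z)=S^\infty(1)-\sum_j\Bigl(\frac1{1+y^\infty_j}-\frac1{z+y^\infty_j}\Bigr).
 \]
 Lemma~\ref{lem:hardlaw}, the Borel--Cantelli lemma along the integers, and monotonicity in $z$ give $\sqrt z\,S^\infty(z)\to\sqrt{2/\beta}$ almost surely. In particular $S^\infty(z)\to0$, so monotone convergence yields
 \begin{equation}\label{eq:Sinfty}
  S^\infty(z)=\sum_j\frac1{z+y_j^\infty}.
 \end{equation}
 By the Tauberian theorem for Stieltjes transforms~\cite[Theorem 1.7.4]{BGT}, the number of points in $[0,z]$ is asymptotic to $(2/\pi)\sqrt{2z/\beta}$. Equivalently,
 \begin{equation}\label{eq:Weyl}
  y_j^\infty\sim y_j^*:=\frac{\pi^2\beta}8j^2\qquad\text{almost surely}.
 \end{equation}

 \medskip\noindent\textbf{Step 2}. Given $x_1$ and $(x_j)_{j>K}$, the vector $(y_2,\ldots,y_K)$ has density proportional to
 \[
  \prod_{1\le i<j\le K}(u_j-u_i)^\beta\prod_{i=2}^K\exp\Bigl\{-\beta\int_0^{u_i}\psi(v)\,dv\Bigr\},
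  \qquad 0=u_1<u_2<\cdots<u_K<y_{K+1},
 \]
 where
 \begin{align*}
  \psi(v)&:=\sum_{j>K}\frac1{y_j-v}-\theta^{-1}V'(x_1-v/\theta)\\
  &\phantom{:}=S(1)-\sum_{j\le K}a_j+(1+v)\Bigl(\frac\kappa{\theta^2}+\sum_{j>K}\frac{a_j}{y_j-v}\Bigr).
 \end{align*}
 On $\{y^\infty_{K+1}>0\}$, the $\ell^2$ convergence and~\eqref{eq:Sinfty} show that $\psi(v)\to\sum_{j>K}(y_j^\infty-v)^{-1}$, locally uniformly on $[0,y_{K+1}^\infty)$. Since $\psi\ge\psi(0)$, dominated convergence applies. The conditional law therefore converges to $\gamma_K(\cdot\mid y^\infty)$, where $\gamma_K(\cdot\mid y)$ has density proportional to
 \[
  \prod_{1\le i<j\le K}(u_j-u_i)_+^\beta\prod_{i=2}^K\prod_{j>K}(1-u_i/y_j)_+^\beta,\qquad u_1=0.
 \]
 Let $h$ be bounded and continuous, and let $g=g(y_2,\ldots,y_k)$ be continuous and nondecreasing on $[0,\infty]^{k-1}$. Since $\Pp\{y_{K+1}^\infty=0\}\to0$ by~\eqref{eq:Weyl}, we obtain
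 \begin{equation}\label{eq:DLR}
  \Ee[h(\mathbf e^\infty)g(y^\infty)]=\lim_{K\to\infty}\Ee\bigl[h(\mathbf e^\infty)\gamma_K(g\mid y^\infty);\,y^\infty_{K+1}>0\bigr].
 \end{equation}

 \medskip\noindent\textbf{Step 3}. If $y_j\le y_j'$ for all $j>K$, the density of $\gamma_K(\cdot\mid y)$ with respect to $\gamma_K(\cdot\mid y')$ is nonincreasing in each coordinate. These measures satisfy the lattice condition in (c), so the FKG inequality gives $\gamma_K(g\mid y)\le\gamma_K(g\mid y')$. Also, $\gamma_K(g\mid sy)=\gamma_K(g(s\,\cdot)\mid y)$ for $s>0$. By~\eqref{eq:Weyl}, for every $\varepsilon\in(0,1)$, almost surely for large $K$,
 \[
  \gamma_K\bigl(g((1-\varepsilon)\,\cdot)\mid y^*\bigr)\le\gamma_K(g\mid y^\infty)\le\gamma_K\bigl(g((1+\varepsilon)\,\cdot)\mid y^*\bigr).
 \]
 Since $g(s\,\cdot)\to g$ uniformly as $s\to1$, we get $\gamma_K(g\mid y^\infty)-\gamma_K(g\mid y^*)\to0$ almost surely. Thus~\eqref{eq:DLR} becomes
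 \[
  \Ee[h(\mathbf e^\infty)g(y^\infty)]=\Ee h(\mathbf e^\infty)\,\lim_{K\to\infty}\gamma_K(g\mid y^*),
 \]
 where the limit exists by the case $h=1$. The right side depends on neither the subsequence nor the model. Such test functions determine the law, and the proof is finished.
\end{proof}

\subsection{The limit of the dynamics}
We next show that the top $K$ particles feel almost no outside force, for suitable large $K$.

\begin{lemma}\label{lem:smallforce}
 There is a sequence of integers $K\to\infty$, depending only on $\beta$, along which
 \[
  \limsup_{M\to\infty}\theta^{-1}\Ee_\Qq\max_{i\le K}|b_i^K|\le\frac{C\log K}K.
 \]
\end{lemma}
\begin{proof}
 By~\eqref{eq:W} and~\eqref{eq:lowerforce}, $\Ee_\Qq(b_i^L)_-=o(\theta)$ for fixed $i\le L$. It remains to bound $\Ee_\Qq(b_K^K)_+$. For $L>K$,
 \begin{equation}\label{eq:split}
  \theta^{-1}b_K^K=\sum_{K<j\le L}\frac1{y_j-y_K}+\theta^{-1}b_K^L.
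 \end{equation}
 Integrating~\eqref{eq:force} over $v<-M$ and using~\eqref{eq:slopes} gives $\sum_{i\le L}\Ee_\Qq b_i^L\sim\theta/\beta$. Since $b_i^L$ increases in $i$,
 \begin{equation}\label{eq:far}
  \limsup_{M\to\infty}\theta^{-1}\Ee_\Qq(b_K^L)_+\le\frac1{\beta(L-K+1)}.
 \end{equation}

 Consider $U:=y_j-y_K$. Removing the factor $(x_K-x_j)^\beta$ from $\omega\mathbf 1_{\{x_1<-M\}}$ leaves a log-concave function. Hence $U$ has a density $u^\beta e^{-\phi(u)}$ on $(0,\infty)$, with $\phi$ convex. Integration by parts gives $\Ee_\Qq\phi'(U)=\beta\,\Ee_\Qq U^{-1}$ and $\Ee_\Qq[U\phi'(U)]=\beta+1$. Since $\phi'$ is nondecreasing, $U$ and $\phi'(U)$ are positively correlated. Thus
 \begin{equation}\label{eq:reverse}
  \Ee_\Qq U^{-1}\le\frac{1+1/\beta}{\Ee_\Qq U}.
 \end{equation}
 Each $y_j$ is log-concave under $\Qq$ and converges in law. It therefore has uniform exponential tails, and its mean tends to $\bar y_j:=\Ee y_j^\infty<\infty$. Fatou's lemma and~\eqref{eq:Weyl} give $\bar y_j-y_j^*/2\to\infty$. Hence there are infinitely many $K$ at which this sequence attains its minimum over $j\ge K$. For these $K$, we have $\bar y_j-\bar y_K\ge c(j^2-K^2)$ for all $j>K$. Insert~\eqref{eq:far} and~\eqref{eq:reverse} into~\eqref{eq:split} and let $L\to\infty$. The resulting bound is $C\sum_{j>K}(j^2-K^2)^{-1}\le C(\log K)/K$.
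\end{proof}

Put $Z_i(t):=\theta(-M-X_i(t/\theta^2))$, so that $Z_1=Z$. The vector $(Z_1,\ldots,Z_K)$ solves the free system~\eqref{eq:free} with the additional drifts
\begin{equation}\label{eq:extra}
 g_i(t)=-\theta^{-1}b_i^K(X(t/\theta^2)).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}(ii) for low values]
 Let $Y^K$ be the free system with the same initial point and the same noise. By Lemma~\ref{lem:compare}, the free solution is Lipschitz in its initial point. Part~(i) therefore shows that $Y_1^K$ converges in law to $Z_1^K$ for fixed $K$.

 Fix $t,\rho>0$ and put $M':=M-\rho/\theta$. Lemma~\ref{lem:compare} and stationarity give
 \[
  \Ee_\Qq\Bigl[\sup_{s\le t}|Z(s)-Y_1^K(s)|;\ \sup_{s\le t}|Z(s)|\le\rho\Bigr]
  \le\frac t\theta\,\frac{\mu\{x_1<-M'\}}{\mu\{x_1<-M\}}\,\Ee_\mu\Bigl[\max_{i\le K}|b_i^K|\Bigm|x_1<-M'\Bigr].
 \]
 For $K$ as in Lemma~\ref{lem:smallforce}, applied at the level $M'$, the limsup of the right side is at most $Cte^\rho(\log K)/K$. Let $K\to\infty$ along that sequence, and then let $\rho\to\infty$ using~\eqref{eq:localize}. Since $Z_1^K(s)\downarrow Z^-(s)$, the finite-dimensional distributions of $Z$ converge to those of $Z^-$ on the extended line. Finiteness follows from~\eqref{eq:localize}.
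\end{proof}

\subsection{Returns to a low level}
\begin{proof}[Proof of Proposition~\ref{prop:pair} for low values]
 Let $C\le t\le M$, put $z:=\sqrt t/4$, and let $N:=\#\{j:y_j\le4z\}$. For $y>4z$ we have $(4z+y)(8z+y)\le6y^2$. Splitting the sum in~\eqref{eq:Sdiff} at $4z$ therefore gives
 \[
  S(z)-S(2z)\le\frac N{2z}+\frac32\bigl(S(4z)-S(8z)\bigr).
 \]
 For the function $S(z)=\sqrt{2/(\beta z)}$, the last term equals three quarters of the left side. Apply Lemma~\ref{lem:hardlaw}, with a small $\varepsilon_0$, at these four points. It gives $N\ge K:=\lceil ct^{1/4}\rceil$ outside an event of $\Qq$-probability $Ce^{-c\sqrt t}$. With~\eqref{eq:overshoot}, we get $Z_K(0)\le2\sqrt t$ outside such an event.

 By~\eqref{eq:modulus}, the $\Qq$-probability that $X_1$ exceeds $-1$ before time $t/\theta^2$ is at most $Ce^{-cM^5}$. Hence~\eqref{eq:W} and~\eqref{eq:lowerforce} show that, outside an event of probability $Ce^{-cM^4}$, the drifts~\eqref{eq:extra} satisfy
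 \[
  \int_0^t\max_{i\le K}(g_i(s))_+\,ds\le\frac{t(M+K)}\theta\le\sqrt t.
 \]
 Let $Y$ be the free $K$-particle system started from the origin with the same noise. Off the exceptional events, Lemma~\ref{lem:compare} gives $Z(t)\le3\sqrt t+Y_1(t)$. The smallest eigenvalue of a symmetric matrix is at most each diagonal entry. By (d),
 \[
  \Qq\{Y_1(t)>-3\sqrt t\}\le\Pp\{N(0,2/\beta)>-3\}^K\le e^{-ct^{1/4}}.
 \]
 Adding the exceptional probabilities proves the bound.
\end{proof}

\section{Sharp tails over intervals of polynomial length}\label{sec:interval}

We return to $\A$. Apply~\eqref{eq:LZ} with $k=2$ to a function $\varphi$ that equals $0$ for $\pm x\le M-\delta$ and $1$ for $\pm x\ge M$, with $|\varphi'|\le2/\delta$. Letting $n\to\infty$, we obtain for all $h,\delta>0$
\begin{equation}\label{eq:mesh}
 \Pp\Bigl\{\pm\A(0)\le M-\delta,\ \max_{0\le t\le h}\pm\A(t)>M\Bigr\}\le Ch^2\delta^{-4}p_\pm(M-\delta).
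\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:interval}]
 Fix a sign and drop it from $p$, $\theta$ and $\pi_T$. Define $\Qq$ and $Z$ as before, with $\A$ in place of $X_1$. For $a>0$, put
 \[
  H^\pm(a):=a^{-1}\Pp\{Z^\pm(al)\le0\text{ for all }l\ge1\}.
 \]

 \noindent\textbf{Step 1}. Let $h:=a/\theta^2$ and $N:=\lfloor T/h\rfloor$. We decompose according to the last exceedance on the grid:
 \[
  \Pp\Bigl\{\max_{0\le j\le N}\pm\A(jh)>M\Bigr\}=p(M)\sum_{j=0}^N\Qq\{Z(al)\le0,\ 1\le l\le j\}.
 \]
 Fix $J$. By Proposition~\ref{prop:pair}, each summand with $j\ge J$ differs from the $J$th by at most
 \[
  C\sum_{l>J}e^{-c(al)^{1/4}}+CNe^{-cM^{1/4}}.
 \]
 The second term tends to zero because $N$ is at most polynomial in $M$. Stationarity and~\eqref{eq:ratio} give $\Qq\{|Z(t)|<\varepsilon\}\le e^\varepsilon-e^{-\varepsilon}+o(1)$, so $Z^\pm(t)$ has no atom at zero. By Proposition~\ref{prop:local}, the $J$th summand converges to the corresponding probability for $Z^\pm$. Letting $J\to\infty$, we conclude that, uniformly for $1\le T\le M^k$,
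 \begin{equation}\label{eq:grid}
  \frac{\Pp\{\max_{0\le j\le N}\pm\A(jh)>M\}}{T\theta^2p(M)}\longrightarrow H^\pm(a).
 \end{equation}

 \medskip\noindent\textbf{Step 2}. The grid probability is a lower bound for $\pi_T(M)$. For an upper bound, use~\eqref{eq:grid} at the level $M-\varepsilon/\theta$, and apply~\eqref{eq:mesh} with $\delta=\varepsilon/\theta$ to every grid cell. This gives
 \[
  H^\pm(a)\le\liminf_{M\to\infty}\frac{\pi_T(M)}{T\theta^2p(M)}
  \le\limsup_{M\to\infty}\frac{\pi_T(M)}{T\theta^2p(M)}\le e^\varepsilon\bigl(H^\pm(a)+Ca\varepsilon^{-4}\bigr)
 \]
 for every choice of $T=T(M)\in[1,M^k]$ and all $a,\varepsilon>0$. The choice $a=\varepsilon=1$ shows that the limsup is finite. Taking $\varepsilon=a^{1/5}$ and $a\downarrow0$ shows that the ratio converges to
 \[
  \lim_{a\downarrow0}H^\pm(a)=\sup_{a>0}H^\pm(a).
 \]
 Proposition~\ref{prop:pair} gives $\Pp\{Z^\pm(t)>0\}\le Ce^{-ct^{1/4}}$. Thus $H^\pm(a)>0$ for large $a$, and the limit is positive. This settles the low side.

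 \medskip\noindent\textbf{Step 3}. It remains to check that $H^+(a)\to1/\beta$, the classical Brownian value. Let $S_l:=Z^+(al)-\mathbf e$ and $U:=\max_{l\ge1}S_l$. Then $aH^+(a)=\Ee[1-e^{-U_-}]$. The variable $U-S_1$ has the law of $U_+$, so $\Ee U_-=-\Ee S_1=a/\beta$. Since $U_-\le|S_1|$,
 \[
  \Ee U_-^2\le a^{1/3}\,\Ee U_-+\Ee[S_1^2;|S_1|>a^{1/3}]=o(a).
 \]
 Hence $H^+(a)\to1/\beta$. Finally, $\theta_+^2p_+/\beta=r_+$.
\end{proof}

\section{Loss of memory after a rare event}\label{sec:memory}

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
 Let $G$ be a continuous functional of the top curve on a bounded interval of negative times, with $0<\inf G\le\sup G\le1$. Put $H:=1+\log(1/\Ee G)$. We prove for the finite system, uniformly in $n$, that
 \begin{equation}\label{eq:memoryG}
  \Bigl|\frac{\Ee[G\Phi]}{\Ee G}-\Ee\Phi\Bigr|\le\frac{CH^2\Lip(\Phi)}t.
 \end{equation}
 The proposition follows by letting $n\to\infty$ and then approximating $\mathbf 1_F$ by such functionals in $L^1$.

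 \medskip\noindent\textbf{Step 1}. Start $X$ from $\mu$ at a time $-S$ earlier than the interval on which $G$ depends. Let $d\widetilde\Pp:=(G/\Ee G)\,d\Pp$. The relative entropy of $\widetilde\Pp$ is at most $H$. Martingale representation and Girsanov's theorem provide an adapted process $u$, vanishing after time $0$, such that $\widetilde B:=B-\int u\,ds$ is a $\widetilde\Pp$-Brownian motion and
 \begin{equation}\label{eq:energy}
  \widetilde\Ee\int_{-S}^0\|u(s)\|_2^2\,ds\le2H.
 \end{equation}
 Let $Y$ solve~\eqref{eq:DBM} with noise $\widetilde B$, starting at time $-S$ from an independent sample of $\mu$. Under $\widetilde\Pp$, the process $Y$ is stationary. The difference $\delta:=X-Y$ satisfies~\eqref{eq:difference} with $g=\sqrt{2/\beta}\,u$. In particular, $\|\delta(s)\|_\infty$ is nonincreasing for $s\ge0$. The left side of~\eqref{eq:memoryG} is thus at most $\Lip(\Phi)\,\widetilde\Ee\|\delta(t)\|_\infty$.

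 The coefficients in~\eqref{eq:difference} satisfy
 \[
  c_{ij}(s)\ge\alpha(s)|i-j|^{-4/3},\qquad\alpha(s):=\frac1{D(X(s))D(Y(s))}\le1.
 \]
 Lemma~\ref{lem:spacing} gives $\widetilde\Pp\{D(X(s))>r\}\le Ce^{H-cr}$ and $\widetilde\Pp\{D(Y(s))>r\}\le Ce^{-cr}$. By Cauchy--Schwarz,
 \begin{equation}\label{eq:alpha}
  \widetilde\Ee\,\alpha(s)^{-3}\le CH^3.
 \end{equation}

 \medskip\noindent\textbf{Step 2}. We claim that every nonzero $v\in\R^n$ with $\|v\|_1\le1$ satisfies
 \begin{equation}\label{eq:Nash}
  \mathcal E(v):=\sum_{i<j}\frac{(v_i-v_j)^2}{(j-i)^{4/3}}+\kappa\|v\|_2^2\ge c\|v\|_2^{8/3}.
 \end{equation}
 For an integer $K\le n$, split $\{1,\ldots,n\}$ into intervals $I$ with $K\le|I|<2K$. Then
 \[
  \|v\|_2^2=\sum_I\frac1{|I|}\Bigl[\sum_{i<j\in I}(v_i-v_j)^2+\Bigl(\sum_{i\in I}v_i\Bigr)^2\Bigr]\le2K^{1/3}\mathcal E(v)+\frac1K.
 \]
 For $K>n$, the final bound holds because $2K^{1/3}\kappa\ge1$. The choice $K=\lceil2/\|v\|_2^2\rceil$ gives~\eqref{eq:Nash}.

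 \medskip\noindent\textbf{Step 3}. The $c_{ij}$ need not be integrable in time, so we truncate them. For $N\ge1$ and an index $k$, let $v$ solve the backward equation
 \[
  v_i'=\sum_{j\ne i}(c_{ij}\wedge N)(v_i-v_j)+\kappa v_i,\qquad v_i(t)=\mathbf 1_{\{i=k\}}.
 \]
 For $s\le t$, we have $v(s)\ge0$ and $\|v(s)\|_1=e^{-\kappa(t-s)}$. By~\eqref{eq:Nash}, $(\|v\|_2^2)'\ge c\alpha\|v\|_2^{8/3}$. Integration and Jensen's inequality give
 \[
  \|v(s)\|_2^2\le C\Bigl(\int_s^t\alpha\Bigr)^{-3}\le\frac C{(t-s)^4}\int_s^t\alpha^{-3}.
 \]
 On the other hand,
 \[
  \langle v,\delta\rangle'=\langle v,g\rangle-\sum_{i<j}(c_{ij}-N)_+(v_i-v_j)(\delta_i-\delta_j).
 \]
 The function $c_{ij}|\delta_i-\delta_j|=|(X_i-X_j)^{-1}-(Y_i-Y_j)^{-1}|$ is integrable in time by (a), and $|v_i-v_j|\le1$. The integral of the last sum therefore tends to zero as $N\to\infty$. It follows that
 \[
  \|\delta(t)\|_\infty\le e^{-\kappa S}\|\delta(-S)\|_\infty
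  +C\Bigl(\int_{-S}^0\|u\|_2^2\,ds\Bigr)^{1/2}\Bigl(\int_{-S}^0\frac{ds}{(t-s)^4}\int_s^t\alpha^{-3}\Bigr)^{1/2}.
 \]
 By Cauchy--Schwarz, \eqref{eq:energy} and~\eqref{eq:alpha}, the second term has $\widetilde\Pp$-mean at most $CH^2/t$. The mean of the first tends to zero as $S\to\infty$ with $n$ fixed, because $G/\Ee G$ is bounded. This proves~\eqref{eq:memoryG}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Blocking}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Let $M_\pm\to\infty$ be levels with $Tr_\pm(M_\pm)\to s_\pm\in(0,\infty)$, and put $s:=s_++s_-$. We prove that
 \begin{equation}\label{eq:goal}
  \Pp\{-M_-\le\A(t)\le M_+\text{ for all }t\in[0,T]\}\longrightarrow e^{-s}.
 \end{equation}
 By~\eqref{eq:ratio}, the levels in the theorem have $s_+=e^{-x}$ and $s_-=e^{-y}$, so this suffices. The argument applies equally when one of the two barriers is omitted.

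 By~\eqref{eq:RRV}, $\log T\asymp M_+^{3/2}\asymp M_-^3$. Put $\varepsilon:=1/\log T$, so that $\varepsilon\theta_\pm(M_\pm)\to0$. For an interval $J$ of length $t$, let $E(J)$ be the event that $\A$ takes a value outside $[-M_-,M_+]$ on $J$, and let $q(t):=\Pp(E(J))$. Define $q^{\rm in}(t)$ and $q^{\rm out}(t)$ in the same way, with the levels $M_\pm-\varepsilon$ and $M_\pm+\varepsilon$. By~\eqref{eq:ratio}, these levels have the same limits $s_\pm$. Fix an integer $k>s$, and choose $L\in[(\log T)^4,2(\log T)^4]$ so that $N:=T/(kL)$ is an integer.

 \medskip\noindent\textbf{Step 1}. We first show that
 \begin{equation}\label{eq:oneblock}
  q(L)\sim sL/T,\qquad q(2L)\sim2sL/T.
 \end{equation}
 In view of Proposition~\ref{prop:interval}, we only need to show that crossing both barriers during $[0,2L]$ has probability $o(L/T)$. By Lemma~\ref{lem:compare}, the probability of $\{X_1(t)>M'\}$ is a nondecreasing function of $X(0)$. The FKG inequality, reversibility and (b) give
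 \[
  \Pp\{\A(0)<-M,\ \A(t)>M'\}\le p_-(M)p_+(M'),\qquad t\in\R.
 \]
 Use a grid of mesh $\varepsilon^4$, and apply~\eqref{eq:mesh} with $\delta=\varepsilon$. The probability of crossing both barriers is at most
 \[
  CL^2\varepsilon^{-8}p_-(M_-)p_+(M_+)+CL\bigl(p_-(M_-)+p_+(M_+)\bigr).
 \]
 This is $o(L/T)$ because $p_\pm(M_\pm)=o(1/T)$, and~\eqref{eq:oneblock} follows. As in~\cite{CP}, inclusion--exclusion now controls touching blocks:
 \begin{equation}\label{eq:touching}
  \Pp\bigl(E([0,L])\cap E([L,2L])\bigr)=2q(L)-q(2L)=o(q(L)).
 \end{equation}

 \medskip\noindent\textbf{Step 2}. Let $F$ be determined by the path up to some time, and let $J$ be an interval of length $t$ that begins at least $L$ later. The functional $\max_J\max(\A-M_+,-\A-M_-)$ is $1$-Lipschitz. Compose it with linear ramps from $0$ to $1$ on $[-\varepsilon,0]$ and on $[0,\varepsilon]$, and apply Proposition~\ref{prop:memory}. We get
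 \begin{equation}\label{eq:sandwich}
  q^{\rm out}(t)-e(F)\le\Pp(E(J)\mid F)\le q^{\rm in}(t)+e(F),\qquad
  e(F):=\frac{C(1-\log\Pp(F))^2}{(\log T)^3}.
 \end{equation}
 For $F=E([0,L])$, we have $e(F)\le C/\log T$. Moreover, $q^{\rm in}(NL)\le Nq^{\rm in}(L)\to s/k$. Decomposing according to the last block that contains an exit, and using~\eqref{eq:touching}, we find
 \[
  q(NL)\ge Nq(L)\Bigl(1-o(1)-\Pp\bigl(E([2L,NL])\bigm|E([0,L])\bigr)\Bigr).
 \]
 Together with the union bound, this gives
 \begin{equation}\label{eq:bigblock}
  \frac sk-\frac{s^2}{k^2}-o(1)\le q(T/k)\le\frac sk+o(1).
 \end{equation}
 The same bounds hold for $q^{\rm in}$ and $q^{\rm out}$. By~\eqref{eq:oneblock}, they also hold with $T/k-L$ in place of $T/k$.

 \medskip\noindent\textbf{Step 3}. Put $u_0:=1$ and $u_j:=1-q(jT/k)$ for $j\ge1$. Apply~\eqref{eq:sandwich} with
 \[
  F=E([0,jT/k])^c,\qquad J=[jT/k+L,(j+1)T/k].
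 \]
 An exit during the omitted interval has probability $q(L)=o(1)$, and $\Pp(F)e(F)\le C(\log T)^{-3}$. By~\eqref{eq:bigblock}, uniformly in $j\ge0$,
 \begin{equation}\label{eq:recursion}
  \Bigl(1-\frac sk\Bigr)u_j-o(1)\le u_{j+1}\le\Bigl(1-\frac sk+\frac{s^2}{k^2}+o(1)\Bigr)u_j+\frac C{(\log T)^3}.
 \end{equation}
 Iterating $k$ times, we obtain
 \[
  \Bigl(1-\frac sk\Bigr)^k\le\liminf_{T\to\infty}(1-q(T))\le\limsup_{T\to\infty}(1-q(T))\le\Bigl(1-\frac sk+\frac{s^2}{k^2}\Bigr)^k.
 \]
 Letting $k\to\infty$ proves~\eqref{eq:goal}, and with it the theorem.
\end{proof}

\subsection{The almost-sure laws and the explicit levels}
\begin{proof}[Proof of Corollary~\ref{cor:as}]
 Fix a sign. Put $T_M:=1/r_\pm(M)$ and $\tau_M:=\inf\{t\ge0:\pm\A(t)>M\}$. By Proposition~\ref{prop:interval},
 \[
  \Pp\{\tau_M<T_M/M^2\}\le(T_M/M^2+1)\pi_1^\pm(M)\le CM^{-2}.
 \]
 Now use~\eqref{eq:recursion} with a single barrier, $T=T_M$, $s=1$ and $k=2$. For large $M$, it gives $u_j\le(4/5)^j+C(\log T_M)^{-3}$ for all $j$. Hence $\Pp\{\tau_M>MT_M\}\le CM^{-9/2}$. By the Borel--Cantelli lemma, $\log\tau_M\sim\log T_M\sim-\log p_\pm(M)$ almost surely along integer $M$. Inverting this relation with~\eqref{eq:RRV} gives both limits.
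\end{proof}

Finally, we derive~\eqref{eq:aplus} and~\eqref{eq:aminus}. This is the only use of~\eqref{eq:sharp}. It turns the equations $Tr_+(a)=1$ and $Tr_-(a)=1$, respectively, into
\begin{align*}
 \frac{2\beta}3a^{3/2}&=\log T+\Bigl(1-\frac{3\beta}4\Bigr)\log u+\log(\beta c_+)+o(1),\\
 \frac\beta{24}a^3-\frac{\beta d}8a^{3/2}&=\log T+(4+\nu)\log v+\log\frac{\beta^2H_\beta c_-}{64}+o(1).
\end{align*}
Linearizing the first equation at $u$ gives~\eqref{eq:aplus}. In the second, put $a=v+dv^{-1/2}+gv^{-2}$ with $g=O(\log v)$. The terms of order $v^{3/2}$ cancel, and the left side equals $\log T+\beta g/8-\beta d^2/16+o(1)$. That side is increasing for large $a$, so solving for $g$ gives~\eqref{eq:aminus}.

\appendix
\section{Equilibrium estimates}\label{sec:appendix}

\subsection{A change of variables}
\begin{lemma}\label{lem:transport}
 Let $V'$ be any affine function with slope $\kappa\ge0$, and define $\omega$, $m$ and $P=(V')^2-2n\kappa$ accordingly. Let $x_1>\cdots>x_n$, and let $w,\zeta\in\mathbb C$ satisfy $0<|\zeta|\le|w-x_i|^2/2$ for all $i$. Put
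 \[
  \tau(u):=u+\Re\frac\zeta{w-u},\qquad\sigma:=\kappa+\sum_i|w-x_i|^{-2}.
 \]
 Then, with $C_0$ depending only on $\beta$,
 \[
  \Lambda:=\log\frac{\omega(\tau x)\prod_i\tau'(x_i)}{\omega(x)}\ge\frac\beta2\Re\bigl[\zeta(m(w)^2-P(w))\bigr]-C_0(1+|\zeta|^2\sigma^2).
 \]
\end{lemma}
\begin{proof}
 Write $u_i:=1/(w-x_i)$ and $U:=\sum_iu_i$. The divided difference of $\tau$ at $x_i,x_j$ is $1+\Re(\zeta u_iu_j)$. Thus
 \begin{align*}
  \Lambda={}&\sum_i\log(1+\Re(\zeta u_i^2))+\frac\beta2\sum_{i\ne j}\log(1+\Re(\zeta u_iu_j))\\
  &-\beta\sum_i\Bigl(V'(x_i)\Re(\zeta u_i)+\frac\kappa2(\Re(\zeta u_i))^2\Bigr).
 \end{align*}
 Use $\log(1+a)\ge a-a^2$ for $|a|\le1/2$, and $\sum_iV'(x_i)u_i=V'(w)U-n\kappa$. This gives
 \[
  \Lambda\ge\frac\beta2\Re\bigl[\zeta(U^2-2V'(w)U+2n\kappa)\bigr]-C|\zeta|\sigma-C|\zeta|^2\sigma^2.
 \]
 The expression in parentheses is $m(w)^2-P(w)$, and $2|\zeta|\sigma\le1+|\zeta|^2\sigma^2$.
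\end{proof}

\subsection{The local law and the spacings}
\begin{proof}[Proof of Lemma~\ref{lem:locallaw}]
 We omit the argument $w$. Here $\sigma=-\Im m/\eta>0$, so $\eta^2\sigma^2\le|m^2-P|+|P|$. Take $\zeta=\ii^k\varepsilon\eta^2$, where $k=0,1,2,3$ and $0<\varepsilon\le\varepsilon_1:=\min\{1/2,\beta/(8C_0)\}$. Then $\tau$ is an increasing diffeomorphism of $\R$, so $\Ee_\mu e^\Lambda=1$. For $r\ge1$, all four values of $\Lambda$ are therefore at most $r^2$ outside an event of probability $4e^{-r^2}$. Choosing the best $k$ in Lemma~\ref{lem:transport}, we then have
 \[
  \frac\beta4\varepsilon\eta^2|m^2-P|\le r^2+C_0+C_0\varepsilon^2\eta^2\bigl(|m^2-P|+|P|\bigr).
 \]
 Put $h:=r/\eta$ and $\varepsilon:=\min\{\varepsilon_1,h/|R|\}$. After absorbing the term $|m^2-P|$ on the right, we get
 \[
  |m-R|\,|m+R|\le C(h|R|+h^2).
 \]
 The larger factor on the left is at least $|R|$, so the smaller is at most $Ch$. Suppose that $|m-R|\le Ch$. Since $\Im m<0$, we then have $\Im R\le Ch$, and so $|m+R|\le Ch+2|R|\le Ch|R|/\Im R$. This last bound is immediate if $|m+R|\le Ch$. Hence
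 \[
  \mu\Bigl\{|m+R|>\frac{Cr|R|}{\eta\Im R}\Bigr\}\le4e^{-r^2},\qquad r\ge1,
 \]
 and integration gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spacing}]
 Let $I:=[-4n^{2/3},0]$, and let $d(u)$ be the distance from $u\in I$ to the endpoints. For $w=u+\ii\eta$ with $0<\eta\le n^{2/3}$, we have $\Re P(w)\le0$ and $|P(w)|\asymp d(u)+\eta$. Thus $\Im R\asymp|R|\asymp\sqrt{d(u)+\eta}$. By Lemma~\ref{lem:locallaw}, the inequality
 \begin{equation}\label{eq:half}
  |m(w)+R(w)|\le\tfrac12\Im R(w)
 \end{equation}
 fails with probability at most $C\exp\{-c\eta^2(d(u)+\eta)\}$.

 Fix $r\ge1$. Outside an event of probability $Ce^{-cr}$, the bound~\eqref{eq:half} holds for all integers $u\in I$ and $\eta\in[r,n^{2/3}]$, and all particles lie within distance $r$ of $I$. For the latter assertion, use Lemma~\ref{lem:onepoint} and the symmetry of $\mu$ about the midpoint of $I$. We show that these properties imply $D\le Cr$. If $r\ge n^{2/3}$, this is clear from $x_1-x_n\le6r$. Assume that $r<n^{2/3}$.

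 Let $L$ be a large fixed integer, and let $N$ count the particles in $[u-L\eta,u+L\eta]$. For $|q|>L\eta$, we have $\eta/(q^2+\eta^2)\le2\eta/(q^2+L^2\eta^2)$. Therefore
 \[
  |\Im m(u+\ii\eta)|\le\frac N\eta+\frac2L|\Im m(u+\ii L\eta)|.
 \]
 For integers $u\in I$ and $\eta\in[r,n^{2/3}/L]$, the bound~\eqref{eq:half} at both points gives
 \[
  N\ge\eta\sqrt{d(u)+\eta}\,(c-CL^{-1/2})\ge c'\eta^{3/2}.
 \]
 Now let $i<j$ and $h:=x_i-x_j\le6n^{2/3}$. Suppose that $h\ge12Lr$. Take $\eta:=\lfloor h/(6L)\rfloor$, and let $u$ be an integer nearest to $(x_i+x_j)/2$. Then $u\in I$, $r\le\eta\le n^{2/3}/L$, and $[u-L\eta,u+L\eta]\subset[x_j,x_i]$. Hence $j-i+1\ge ch^{3/2}$. In every case, $h\le\max\{12Lr,C(j-i)^{2/3}\}$, so $D\le Cr$.
\end{proof}

\end{document}
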